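\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\ran}{\mathop{\mathrm{ran}}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\d}{\mathrm{d}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}{Assumption}

\title{A short proof of the adiabatic expansion for a class of quantum stochastic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give a short, self-contained proof of Fraas's adiabatic expansion, to all orders, for the equation
$$ \varepsilon\, \d X(s) = L_1(s) X(s)\, \d s + \sqrt{\varepsilon} L_2(s) X(s) \, \d B_s $$
on a Hilbert space. After a Fourier transform in the Brownian path, the expansion and its remainder come from the fundamental theorem of calculus. Neither two-sided stochastic calculus nor a deterministic adiabatic theorem is used. The hypothesis $\ker L_1 \subset \ker L_2$ turns out to follow from the others.
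\end{abstract}

Let $L_1(s),\,L_2(s)$ be norm continuous families of bounded operators on a complex Hilbert space $\mathcal{H}$, and let $B_s$ be a real Brownian motion. Our subject is the limit $\varepsilon \to 0$ of the It\^{o} equation
\begin{equation}
\label{sde}
\varepsilon\, \d X(s) = L_1(s) X(s)\, \d s + \sqrt{\varepsilon} L_2(s) X(s) \, \d B_s, \qquad 0 \leq s \leq 1.
\end{equation}
The main theorem of Fraas \cite[Theorem~6]{Fraas} expands solutions that follow the kernel of $L_1(s)$ in powers of $\sqrt{\varepsilon}$, with deterministic terms at integer orders and backward It\^{o} integrals in between. He used its first terms to study tunneling in a stochastic Schr\"{o}dinger equation. For recent leading order estimates in the regime of weak noise see \cite{Caldera}.

The proof in \cite{Fraas}, the only one we know of, has two stages.
\begin{enumerate}
\item[(i)] The noise is switched off, and the resulting equation is expanded by the theorem of Avron, Fraas, Graf and Grech \cite[Theorem~6]{AFGG}.
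\item[(ii)] The noise is restored by a Duhamel formula. That formula, and the backward equation for the propagator on which it rests, are derived from the two-sided stochastic calculus of Pardoux and Protter \cite{PP}.
\end{enumerate}
Much more general Duhamel formulas have since been proved by means of Skorokhod integrals \cite{HHJM}, extended two-sided integrals \cite{DS} and rough stochastic calculus \cite{DFJS}. These tools are brought in because the equation runs forward in time while the integrands in the formula depend on the future.

For a linear equation this difficulty can be bypassed. Averaging against the weight $\exp(i \int h\, \d B)$ replaces $\d B_t$ by $i h(t)\, \d t$, and it does so in forward and backward integrals alike. Eq.~(\ref{sde}) becomes an ordinary differential equation, and a few lines give an exact formula for the difference between a solution and an arbitrary smooth curve. We take for this curve the truncated formal series. The integer orders, the half integer orders and the remainder then appear at once, so that stage (i) is not needed either.

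The ingredients are known, and our contribution is the way they are combined. The averaging is the $S$-transform of white noise analysis at an imaginary argument, see \cite{LR}. In quantum probability it corresponds to testing on exponential vectors \cite{HP}, where it is also used to handle time reversal \cite{LW}. The formal series, and the form of the remainder when $L_2 = 0$, are those of \cite{AFGG}. The contraction and moment bounds are the usual It\^{o} computations, made in \cite{Fraas} as well. We prove each of these in the form we need.

Section~\ref{calculus} contains the transform and its consequences, Section~\ref{basic} the assumptions and the first order result, and Section~\ref{main} the main theorem. Before that we fix notation and list what we take from the textbooks.

Relations between random variables hold almost surely, for each fixed value of the time arguments. As in \cite{Fraas}, $Y = O(\varepsilon^k)$ means that every moment of $\varepsilon^{-k} \|Y\|$ is bounded uniformly in $\varepsilon \in (0,1)$. Our bounds are also uniform in $s$. Smoothness of operator families refers to the norm topology.

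A mean square continuous process $Y_t \in \mathcal{H}$, $t \leq s$, is a \emph{forward integrand} if $Y_t$ is a function of the Brownian increments in $[0,t]$, and a \emph{backward integrand} if it is a function of those in $[t,s]$. Its integral $\int Y_t\, \d B_t$ is the mean square limit of the sums
\begin{equation}
\label{sums}
\sum_k Y_{\tau_k} (B_{t_k} - B_{t_{k-1}}),
\end{equation}
with $\tau_k = t_{k-1}$ in the forward and $\tau_k = t_k$ in the backward case. A backward integral is thus the ordinary It\^{o} integral of $Y_{s-t}$ with respect to the Brownian motion $B_s - B_{s-t}$. We use It\^{o}'s isometry and It\^{o}'s formula, in particular
\begin{equation}
\label{ito}
\d \|Y\|^2 = \big( 2 \re (Y,u) + \|v\|^2 \big)\, \d t + 2 \re (Y,v)\, \d B_t \qquad \mbox{if} \quad \d Y = u\, \d t + v\, \d B_t.
\end{equation}

We also use the standard existence and uniqueness theorem for Eq.~(\ref{sde}), with its bound $\E \|X(s)\|^2 \leq C_\varepsilon \E \|X(t)\|^2$ for $t \leq s$, see \cite[Chapters~4 and~7]{DZ}.\footnote{Separability of $\mathcal{H}$ is not needed, since any countable set of vectors lies in a closed separable subspace invariant under all $L_1(s),\,L_2(s)$.} For a non-random vector $x$ we write $U_\varepsilon(s,t)x$ for the value at time $s$ of the solution that starts from $x$ at time $t$. It is linear in $x$ and is a function of the increments in $[t,s]$. For continuous non-random $g$, the process $t \mapsto U_\varepsilon(s,t) g(t)$ is a backward integrand. Indeed, the bound above, applied to a difference of two solutions, gives for $t \leq t' \leq s$
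$$
\E \| U_\varepsilon(s,t) g(t) - U_\varepsilon(s,t') g(t') \|^2 \leq C_\varepsilon \E \| U_\varepsilon(t',t) g(t) - g(t') \|^2,
$$
and by Eq.~(\ref{sde}) and the isometry the right side tends to zero with $t' - t$.

\section{A Fourier transform in the Brownian path}
\label{calculus}

For a real step function $h$ on $[0,1]$ define
$$
\E_h[Y] = \E[Z Y], \qquad Z = \exp\left( i \int_0^1 h(t)\, \d B_t + \frac{1}{2} \int_0^1 h(t)^2\, \d t \right).
$$
The weight $Z$ is bounded and has mean one. Hence $\E_h$ fixes non-random vectors and commutes with mean square limits, in particular with integration in $\d t$.

\begin{lem}[Substitution rule]
\label{rule}
\begin{enumerate}
\item[(a)] For a forward or a backward integrand,
$$
\E_h \left[ \int Y_t\, \d B_t \right] = \int \E_h[Y_t]\, i h(t)\, \d t.
$$
\item[(b)] If $Y \in \mathcal{H}$ is a square integrable function of the Brownian path and $\E_h[Y] = 0$ for all $h$, then $Y = 0$.
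\end{enumerate}
\end{lem}
{\bf Proof:} (a) Consider one term of the sum (\ref{sums}), and put $I = [t_{k-1},t_k]$ and $\xi = B_{t_k} - B_{t_{k-1}}$. Write $Z = Z_I Z'$, where $Z_I$ is defined like $Z$ with the integrals restricted to $I$. In either case $Z' Y_{\tau_k}$ involves only increments outside $I$, so it is independent of the pair $(Z_I, \xi)$. The Gaussian integrals $\E[Z_I] = 1$ and $\E[Z_I \xi] = i \int_I h\, \d t$ give
$$
\E_h[Y_{\tau_k} \xi] = \E_h[Y_{\tau_k}] \int_I i h(t)\, \d t.
$$
Now sum over $k$ and refine the partition.

(b) The conditional expectation of $Y$ given the increments over the $2^m$ dyadic intervals of length $2^{-m}$ is a function on $\mathbb{R}^{2^m}$. Taking $h$ constant on these intervals, we see that its product with the Gaussian density has zero Fourier transform. So it vanishes. As $m \to \infty$ these conditional expectations converge to $Y$. \hfill $\square$

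\begin{lem}[Duhamel formula along a curve]
\label{duhamel}
For every non-random $C^1$ curve $f : [0,1] \to \mathcal{H}$,
\begin{multline}
\label{key}
U_\varepsilon(s,0) f(0) = f(s) + \int_0^s U_\varepsilon(s,t) \big( \varepsilon^{-1} L_1(t) f(t) - \dot f(t) \big)\, \d t \\
+ \varepsilon^{-1/2} \int_0^s U_\varepsilon(s,t) L_2(t) f(t)\, \d B_t.
\end{multline}
\end{lem}
{\bf Proof:} Fix $h$ and put $V(s,t) x = \E_h[U_\varepsilon(s,t) x]$. The forward case of Lemma~\ref{rule}(a) turns Eq.~(\ref{sde}) into
$$
V(s,t) x = x + \int_t^s A(u) V(u,t) x\, \d u, \qquad A = \varepsilon^{-1} L_1 + i \varepsilon^{-1/2} h L_2.
$$
This is a linear ordinary differential equation with a bounded, piecewise continuous coefficient. Therefore $V(s,t) = V(s,0) V(t,0)^{-1}$ is continuous in $t$, and $\partial_t V(s,t) = - V(s,t) A(t)$ away from the jumps of $h$. Integrating the derivative of $t \mapsto V(s,t) f(t)$ we get
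$$
V(s,0) f(0) = f(s) + \int_0^s V(s,t) \big( A(t) f(t) - \dot f(t) \big)\, \d t.
$$
By the backward case of Lemma~\ref{rule}(a), this says that $\E_h$ takes the same value on the two sides of Eq.~(\ref{key}). Since $h$ was arbitrary, Lemma~\ref{rule}(b) completes the proof. \hfill $\square$

\medskip
One estimate of stochastic integrals will be needed, and only for bounded integrands.

\begin{lem}[Moments]
\label{moments}
If a forward or backward integrand satisfies $\|Y_t\| \leq K$ for a constant $K$, then
$$
\E \left\| \int_0^s Y_t\, \d B_t \right\|^{2p} \leq (2p-1)!!\, K^{2p} s^p, \qquad p = 1,2,\dots
$$
\end{lem}
{\bf Proof:} Reversing time if necessary, we may assume that the integrand is a forward one. Let $\zeta_t = \| \int_0^t Y_u\, \d B_u \|^2$. By Eq.~(\ref{ito}) the drift of $\zeta$ is at most $K^2$, and $(\d \zeta)^2 \leq 4 K^2 \zeta\, \d t$. So the drift of $\zeta^p$ is at most $p(2p-1) K^2 \zeta^{p-1}$. Stop when $\zeta$ reaches a level $R$, take expectations, and let $R \to \infty$. Fatou's lemma gives
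$$
\E[\zeta_t^p] \leq p(2p-1) K^2 \int_0^t \E[\zeta_u^{p-1}]\, \d u,
$$
and the claim follows by induction on $p$. \hfill $\square$

\section{Assumptions and their first consequences}
\label{basic}

We keep the first two hypotheses of \cite{Fraas}.

\begin{ass}
For all $s \in [0,1]$:
\begin{enumerate}
\item[(A)] $L_2(s)^* = -L_2(s)$, and the semigroup generated by $L_1(s) - \frac{1}{2} L_2(s)^2$ consists of contractions.
\item[(B)] Zero is a discrete eigenvalue of $L_1(s)$, isolated uniformly in $s$. That is, it is the only point of the spectrum in a fixed disc $|z| \leq \delta$, and the Riesz projection
$$
P(s) = \frac{1}{2 \pi i} \oint_{|z| = \delta} (z - L_1(s))^{-1}\, \d z
$$
has finite rank.
\end{enumerate}
\end{ass}

The third hypothesis there, condition (C), is item (ii) below. We write $P_\perp = 1 - P$.

\begin{prop}
\label{consequences}
Under Assumptions (A) and (B):
\begin{enumerate}
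\item[(i)] $\|U_\varepsilon(s,t) x\| \leq \|x\|$.
\item[(ii)] $\ker L_1(s) \subset \ker L_2(s)$.
\item[(iii)] $\ran P = \ker L_1$ and $\ran P_\perp = \ran L_1$. On the latter space $L_1$ has a bounded inverse $L_1^{-1}$. If $L_1$ is $C^k$, then so are $P$ and $L_1^{-1} P_\perp$.
\end{enumerate}
\end{prop}
{\bf Proof:} Differentiating $\|e^{tG} x\|^2$ shows that a bounded operator $G$ generates contractions exactly when $\re (x,Gx) \leq 0$ for all $x$. So (A) gives
\begin{equation}
\label{diss}
\re (x, L_2 x) = 0, \qquad 2 \re (x, L_1 x) + \|L_2 x\|^2 \leq 0.
\end{equation}
By Eq.~(\ref{ito}) the norm of a solution of Eq.~(\ref{sde}) is then non-increasing, which is (i). Taking $x \in \ker L_1$ in (\ref{diss}) gives (ii).

By the Riesz decomposition \cite[Section~III.6]{KatoBook}, $L_1$ commutes with $P$, is invertible on $\ran P_\perp$, and is nilpotent on the finite dimensional space $\ran P$. If $L_1^2 x = 0$, then $e^{t L_1} x = x + t L_1 x$. By (\ref{diss}) this is bounded for $t \geq 0$, so $L_1 x = 0$. Hence $L_1$ vanishes on $\ran P$, which identifies the two ranges. Smoothness follows from the contour integral and from $L_1^{-1} P_\perp = (L_1 + P)^{-1} P_\perp$. \hfill $\square$

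\medskip
Suppose now that $L_1$ is $C^1$. From $P^2 = P$ we get $\dot P P = P_\perp \dot P$ and $\dot P P_\perp = P \dot P$, so $\dot P$ maps each of the spaces $\ker L_1$ and $\ran L_1$ into the other. Kato's parallel transport \cite{Kato} is the solution of
$$
\partial_s T(s,t) = [\dot P(s), P(s)]\, T(s,t), \qquad T(t,t) = 1.
$$
Because $[[\dot P, P], P] = \dot P$, the product $P(s) T(s,t)$ obeys the same differential equation. By uniqueness,
\begin{equation}
\label{intertwine}
P(s) T(s,t) = T(s,t) P(t).
\end{equation}

The form of the expansion used in applications is the case $N = 1$, $a_1(0) = 0$ of Theorem~\ref{full} below.

\begin{thm}
\label{first}
Assume (A) and (B), let $L_1$ be $C^3$, and let $a_0(s) = T(s,0) a_0(0)$ with $a_0(0) \in \ker L_1(0)$. Then Eq.~(\ref{sde}) has a solution
$$
X(s) = a_0(s) + \sqrt{\varepsilon} \int_0^s U_\varepsilon(s,t) L_2(t) b_1(t)\, \d B_t + \varepsilon \big( a_1(s) + b_1(s) \big) + O(\varepsilon^{3/2}),
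$$
where $b_1 = L_1^{-1} \dot a_0$ and $a_1(s) = - \int_0^s T(s,t) P(t) \dot b_1(t)\, \d t$.
\end{thm}

This is \cite[Theorem~4]{Fraas}, apart from the sign of $a_1$. The minus sign is the one dictated by the general recursion, there as here, since $\dot P b_1 = - P \dot b_1$.

\section{The expansion to all orders}
\label{main}

The following statement contains \cite[Theorem~6]{Fraas}. It does not assume condition (C), and it asks only for continuity of $L_2$.

\begin{thm}
\label{full}
Assume (A) and (B), and let $L_1$ be $C^{N+2}$. Choose any vectors $a_0(0), \dots, a_N(0) \in \ker L_1(0)$.
\begin{enumerate}
\item Starting from $b_0 = 0$, the recursion $(n = 0, \dots, N)$
\begin{align}
a_n(s) &= T(s,0) a_n(0) + \int_0^s T(s,t) \dot P(t) b_n(t)\, \d t, \label{an} \\
b_{n+1}(s) &= L_1(s)^{-1} \big( \dot P(s) a_n(s) + P_\perp(s) \dot b_n(s) \big) \label{bn}
\end{align}
defines $C^1$ curves with $a_n(s) \in \ker L_1(s)$ and $b_{n+1}(s) \in \ran L_1(s)$.
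\item The solution of Eq.~(\ref{sde}) with $X(0) = \sum_{n=0}^N \varepsilon^n (a_n(0) + b_n(0))$ is
\begin{multline}
\label{expansion}
X(s) = \sum_{n=0}^N \varepsilon^n \left( a_n(s) + b_n(s) + \varepsilon^{-1/2} \int_0^s U_\varepsilon(s,t) L_2(t) b_n(t)\, \d B_t \right) \\ + \varepsilon^N r_N(\varepsilon,s),
\end{multline}
with $r_N = O(\sqrt{\varepsilon})$.
\item More precisely,
\begin{equation}
\label{remainder}
r_N(\varepsilon,s) = \varepsilon\, r_N^{(1)}(\varepsilon,s) + \sqrt{\varepsilon} \int_0^s r_N^{(2)}(\varepsilon,s,t)\, \d B_t,
\end{equation}
where $r_N^{(1)}$ and the backward integrand $r_N^{(2)}$ are bounded by non-random constants independent of $\varepsilon,\,s,\,t$. One can take $r_N^{(1)}$ to be non-random.
\end{enumerate}
\end{thm}

{\bf Proof:} Let $n \leq N$, and suppose that $b_n$ is $C^{N+2-n}$ with values in $\ran L_1$, as is the case for $n = 0$. Then $\dot P b_n \in \ker L_1$, and $a_n \in \ker L_1$ by Eq.~(\ref{intertwine}). Differentiating Eq.~(\ref{an}) and the relation $P b_n = 0$ gives
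$$
\dot a_n = \dot P a_n + \dot P b_n, \qquad P \dot b_n = - \dot P b_n.
$$
The first equation shows that $a_n$ is $C^{N+2-n}$. Together they show that $\dot a_n + \dot b_n = \dot P a_n + P_\perp \dot b_n$, which lies in $\ran L_1$. So Eq.~(\ref{bn}) defines a $C^{N+1-n}$ curve in $\ran L_1$, and
\begin{equation}
\label{chain}
L_1 b_{n+1} = \dot a_n + \dot b_n.
\end{equation}
Part 1 follows by induction.

Now consider the $C^1$ curve
$$
f = \sum_{n=0}^N \varepsilon^n (a_n + b_n) + \varepsilon^{N+1} b_{N+1}.
$$
We have $L_1 a_n = 0$, hence $L_2 a_n = 0$ by Proposition~\ref{consequences}(ii). With Eq.~(\ref{chain}) this gives
$$
\varepsilon^{-1} L_1 f - \dot f = - \varepsilon^{N+1} \dot b_{N+1}, \qquad L_2 f = \sum_{n=0}^{N+1} \varepsilon^n L_2 b_n.
$$
Insert these into Eq.~(\ref{key}) and use $X(0) = f(0) - \varepsilon^{N+1} b_{N+1}(0)$. The result is Eqs.~(\ref{expansion}) and (\ref{remainder}) with
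\begin{align*}
r_N^{(1)}(\varepsilon,s) &= b_{N+1}(s) - U_\varepsilon(s,0) b_{N+1}(0) - \int_0^s U_\varepsilon(s,t) \dot b_{N+1}(t)\, \d t, \\
r_N^{(2)}(\varepsilon,s,t) &= U_\varepsilon(s,t) L_2(t) b_{N+1}(t).
\end{align*}
By Proposition~\ref{consequences}(i) their norms are at most
$$
K_1 = 2 \max_t \|b_{N+1}(t)\| + \max_t \|\dot b_{N+1}(t)\| \quad \mbox{and} \quad K_2 = \max_t \|L_2(t) b_{N+1}(t)\|,
$$
respectively. Lemma~\ref{moments} now gives $r_N = O(\sqrt{\varepsilon})$.

Only the last sentence of the theorem remains. Put $\bar r = \E[r_N^{(1)}]$, so that $\|\bar r\| \leq K_1$. Taking expectations in Eqs.~(\ref{expansion}) and (\ref{sde}), we find that
$$
\bar X := \E[X] = \sum_{n=0}^N \varepsilon^n (a_n + b_n) + \varepsilon^{N+1} \bar r
$$
is a $C^1$ solution of $\varepsilon\, \partial_s \bar X = L_1 \bar X$ with $\bar X(0) = X(0)$. Eq.~(\ref{key}) with $f = \bar X$ then yields Eq.~(\ref{remainder}) with the bounded functions $\bar r(\varepsilon,s)$ and $U_\varepsilon(s,t) L_2(t) \bar r(\varepsilon,t)$ in place of $r_N^{(1)}$ and $r_N^{(2)}$. \hfill $\square$

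\medskip
Two further facts can be read off the proof. First, the initial condition need only be prescribed up to order $\varepsilon^{N+1}$: adding a non-random vector $\varepsilon^{N+1} \rho$ to $X(0)$ adds $U_\varepsilon(s,0) \rho$ to the explicit $r_N^{(1)}$, and $\|\rho\|$ to $K_1$. Second, a Gaussian tail for the error, obtained in \cite[Lemma~2(b)]{Fraas} by a separate martingale argument, is already contained in Lemma~\ref{moments}. If $M$ is the integral in that lemma and $K > 0$, then summing the exponential series gives
$$
\E\, e^{\|M\|^2 / (4K^2)} \leq \sum_{p \geq 0} \frac{(2p-1)!!}{4^p\, p!} = \sqrt{2}.
$$
By Markov's inequality, for all $\lambda > 0$,
$$
\mathrm{Prob} \left( \|r_N(\varepsilon,s)\| > \varepsilon K_1 + \lambda \sqrt{\varepsilon} K_2 \right) \leq \sqrt{2}\, e^{-\lambda^2/4}.
$$

\end{document}
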